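\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\meas}{\mathop{\mathrm{meas}}}
\newcommand{\BUC}{\mathrm{BUC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\QED}{\mbox{}\hfill$\Box$}
\numberwithin{equation}{section}

\begin{document}

\title{Energy propagation and uniform decay of the vorticity
for bounded Navier-Stokes flows in the plane under a one-sided
condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
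\maketitle

\begin{abstract}\noindent
We consider the unforced Navier-Stokes equations in the whole plane,
with bounded initial velocity of arbitrary size. Assuming only that
the negative part of the initial vorticity belongs to weak $L^2$, we
prove that the vorticity converges uniformly to zero as
$t \to \infty$. The positive part need not be integrable, periodic,
or small at infinity. We also show that the mean kinetic energy stays
bounded on disks of radius $t(\log t)^\epsilon$, and that the velocity
is $o(\sqrt{t})$. The general theory gives the radius $t^2$ and a
linear bound on the velocity. The energy estimate uses a moving
circular barrier which avoids the concentrations of vorticity at all
scales. It is combined with a result that holds for every bounded
solution: the maximum of the vorticity is controlled by its averages
over disks of radius $\sqrt{t}$.
\end{abstract}

\section{Introduction}\label{secIntro}

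A viscous fluid on which no force acts is expected to lose its
vorticity. In two dimensions this is easy to prove if the total energy
is finite. If only the energy {\em density} is bounded, a vortex could
in principle be sustained forever by energy and vorticity arriving
from more and more distant regions. To exclude this, one has to
understand how fast these quantities can travel.

We study that question for the Navier-Stokes equations
\begin{equation}\label{NSeq}
  \partial_t u + (u\cdot \nabla)u \,=\, \nu\Delta u - \nabla p~,
  \qquad \div u \,=\, 0~,
\end{equation}
in the whole plane $\R^2$, where $\nu > 0$ is the kinematic viscosity.
The vorticity $\omega = \partial_1 u_2 - \partial_2 u_1$ solves
\begin{equation}\label{Veq}
  \partial_t \omega + u\cdot \nabla \omega \,=\, \nu\Delta \omega~.
\end{equation}
The initial velocity is taken in the space $\BUC(\R^2)$ of bounded
and uniformly continuous vector fields. Solutions are understood in
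the mild sense, so that $\partial_t u = \nu\Delta u - \PP\div(u\otimes
u)$, where $\PP$ is the Leray projection. The following statement
collects what we need from the existing theory.

\begin{theorem}\label{Cauchy} {\bf \cite{GIM,GMS,Ze,Ga}}
If $u_0 \in \BUC(\R^2)$ is divergence-free, equation \eqref{NSeq} has
a unique global mild solution $u \in C^0([0,\infty),\BUC(\R^2))$ with
$u(0) = u_0$. For $t > 0$ the solution is smooth, and its derivatives
are bounded, locally uniformly in time. There is a universal constant
$C$ such that, if $U > 0$ and $\|u_0\|_{L^\infty} \le U$, then
\begin{equation}\label{Zelik}
  \|u(t)\|_{L^\infty} \,\le\, CU\,\frac{U^2t}{\nu}~, \qquad
  \|\omega(t)\|_{L^\infty} \,\le\, C\,\frac{U^2}{\nu}~, \qquad
  \hbox{for all }~ t \ge \frac{\nu}{U^2}~.
\end{equation}
\end{theorem}

Local and global existence are due to Giga, Inui, and Matsui
\cite{GIM} and to Giga, Matsui, and Sawada \cite{GMS}. The linear
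bound on the velocity comes from the work of Zelik \cite{Ze}, in the
form given by Gallay \cite[Theorem~1.2]{Ga}. It rests on the fact that
the kinetic energy remains bounded on average over disks whose radius
is of order $t^2$. Whether this radius and the linear bound are
optimal is left open in \cite{Ga,CK}.

The second estimate in \eqref{Zelik} uses only parabolic smoothing and
the maximum principle, and gives no decay. Uniform decay of the
vorticity is known in three situations. If $\omega_0 \in L^p(\R^2)$
for some $p < \infty$, it follows from the method of Nash \cite{Na}.
If the velocity is {\em assumed} to stay bounded for all times, it
follows by compactness from the Liouville theorem of Koch,
Nadirashvili, Seregin, and \v{S}ver\'ak \cite{KNSS}. Finally, Gallay
and Slijep\v{c}evi\'c \cite{GS} proved that, for flows which are
periodic in one direction, the velocity does stay bounded and the
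vorticity decays at an algebraic rate. In the last section of
\cite{GS}, they observe that in the whole plane the mean enstrophy
over disks of radius $t^2$ tends to zero, and they leave open the
problem of obtaining a uniform decay estimate. They also point out the
gap between the radius $t^2$ and the ballistic radius $Ut$ suggested
by Galilean invariance.

In this paper we obtain uniform decay, and close that gap up to a
logarithm, under a condition which bears only on the {\em negative
part} of the initial vorticity. Our main result is the following.

\begin{theorem}\label{main}
Let $u_0 \in \BUC(\R^2)$ be divergence-free, with $\omega_0 = \curl
u_0 \in L^\infty(\R^2)$. Assume that, for some $U > 0$,
\begin{equation}\label{hyp}
  \|u_0\|_{L^\infty} \,\le\, U~, \qquad
  \meas\bigl\{x \in \R^2 \,|\, \omega_0(x) < -\lambda\bigr\}
  \,\le\, \frac{U^2}{\lambda^2} \quad \hbox{for all } \lambda > 0~.
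\end{equation}
Let $L(t) = \log(2 + U^2t/\nu)$ and $\epsilon \in (0,1/2)$. There
exists a constant $C > 0$, depending only on $\epsilon$, such that the
following estimates hold for all $t \ge \nu/U^2$.
\\[1mm]
{\bf 1.} {\em (Almost ballistic propagation of the energy)} If $B$ is
any disk of radius $R \ge CUt\,L(t)^\epsilon$, then
\begin{equation}\label{main1}
  \int_B |u(x,t)|^2 \dd x + \nu\int_{\nu/U^2}^t \int_B
  |\nabla u(x,s)|^2 \dd x \dd s \,\le\, C\,U^2R^2~.
\end{equation}
{\bf 2.} {\em (Uniform decay of the vorticity)}
\begin{equation}\label{main2}
  \frac{\nu}{U^2}\,\|\omega(t)\|_{L^\infty} \,\le\,
  \frac{C}{L(t)^{1/2-\epsilon}}~.
\end{equation}
{\bf 3.} {\em (Growth of the velocity)}
\begin{equation}\label{main3}
  \frac{1}{U}\,\|u(t)\|_{L^\infty} \,\le\,
  \frac{C}{L(t)^{1/2-\epsilon}}\,\Bigl(\frac{U^2t}{\nu}\Bigr)^{1/2}~.
\end{equation}
\end{theorem}

The passage from averaged to uniform estimates requires no sign
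condition, and we state it separately. Let
\begin{equation}\label{etadef}
  \eta(t) \,=\, \sup_{x \in \R^2}\,\frac{1}{\nu t}
  \int_{B(x,\sqrt{\nu t})} |\omega(y,t)| \dd y~,
\end{equation}
where $B(x,r)$ is the disk of center $x$ and radius $r$.

\begin{theorem}\label{general}
There is a universal constant $C > 0$ such that every solution given
by Theorem~\ref{Cauchy} satisfies, whenever $\nu/U^2 \le t_0 \le t/2$,
\begin{equation}\label{genbd}
  \|\omega(t)\|_{L^\infty} \,\le\, C\,\frac{\log(U^2t/\nu)}
  {\log(t/t_0)}\,\sup_{t_0 \le s \le t}\eta(s) \,+\, \frac{C}{t}~.
\end{equation}
In particular, $\|\omega(t)\|_{L^\infty} \to 0$ as $t \to \infty$ if
and only if $\eta(t) \to 0$.
\end{theorem}

\begin{remarks}\label{aftermain}\quad\\
{\bf 1.} Theorem~\ref{main} involves no smallness assumption, and the
constant $C$ does not depend on $\|\omega_0\|_{L^\infty}$. By
reflection, the condition on the negative part of $\omega_0$ can be
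imposed on the positive part instead.
\\[1mm]
{\bf 2.} Hypothesis \eqref{hyp} holds for all bounded flows with
nonnegative vorticity, namely for $u_0 = \nabla^\perp\psi$ with $\psi$
Lipschitz and subharmonic. Examples are monotone shear layers of
arbitrarily small thickness, and the curved or branched layers
obtained by smoothing any convex Lipschitz function $\psi$. To such
data one may add any admissible velocity field of finite enstrophy, or
one whose vorticity is bounded by a multiple of $(1+|x|)^{-1}$,
regardless of its size and sign. In general the total circulation is
infinite, and $\omega_0$ does not tend to zero at infinity. To our
knowledge, \eqref{main2} is new even when $\omega_0 \ge 0$.
\\[1mm]
{\bf 3.} The weak $L^2$ norm of the vorticity has the dimension of a
velocity, so \eqref{hyp} introduces no length scale. The decay problem
is critical in this class. Indeed, a disk of radius $Ut$ may contain a
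circulation of order $U^2t$. If that circulation were gathered in a
disk of radius $\sqrt{\nu t}$, the vorticity there would be of order
$U^2/\nu$. The logarithmic gain in \eqref{main2} reflects the energy
needed to form such a vortex. This is why \eqref{main1} has to be
proved with a loss smaller than $L(t)^{1/2}$. A radius $t^{1+\epsilon}$
would be of no use.
\\[1mm]
{\bf 4.} We do not settle the question of \cite{GS} for arbitrary
bounded data, and we do not claim that the rates in \eqref{main2},
\eqref{main3} are optimal. See Section~\ref{secConc}.
\end{remarks}

Several of our tools come from the theory of vorticities with a
distinguished sign. The symmetrization of the nonlinear term is that
of Delort \cite{De} and Schochet \cite{Sc}. It is also the basis of
the confinement results of Marchioro \cite{Mar} and of Iftimie,
Sideris, and Gamblin \cite{ISG}. The logarithmic bound on the
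circulation in terms of the energy goes back to \cite{De} and to Majda
\cite{Maj}. For flows of finite energy, such non-concentration
estimates were recently used to bound the enstrophy and to exclude
anomalous dissipation \cite{DP,ELL,DM}. In those works the energy is
controlled from the start. Here the main difficulty is to control it
locally, in a flow whose velocity is not known to be bounded, and the
barrier introduced for that purpose is the principal new ingredient.

The paper is organized as follows. Section~\ref{secPrelim} contains
the decompositions of the vorticity and of the velocity that are used
throughout. In Section~\ref{secVort} we prove Theorem~\ref{general},
and we bound the circulation in disks of radius $t$.
Section~\ref{secEner} is the core of the paper: we construct the
barrier and prove the energy estimate. The proof of Theorem~\ref{main}
is completed in Section~\ref{secUnif}, and open questions are
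discussed in Section~\ref{secConc}.

\section{Preliminaries}\label{secPrelim}

The letters $C,c$ denote positive constants which may change from line
to line. From now on they are universal, unless a subscript such as
$C_b$ or $C_\epsilon$ shows a dependence. We write $a_\pm =
\max(\pm a,0)$, $x^\perp = (-x_2,x_1)$, and $\nabla^\perp =
(-\partial_2,\partial_1)$.

\subsection{Nondimensionalization}

We measure lengths in units of $\nu/U$, times in units of $\nu/U^2$,
and velocities in units of $U$. This amounts to taking $\nu = U = 1$,
as we do from now on. Then $L(t) = \log(2+t)$, and \eqref{Zelik}
becomes
\begin{equation}\label{apriori}
  \|u(t)\|_{L^\infty} \,\le\, Ct~, \qquad
  \|\omega(t)\|_{L^\infty} \,\le\, C~, \qquad t \ge 1~.
\end{equation}

\subsection{Decomposition of the vorticity}

Let $\Sigma(t,s)$ be the evolution operator of \eqref{Veq}, viewed as
a linear equation with given velocity $u$. Since $u$ is
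divergence-free and bounded on bounded time intervals, $\Sigma(t,s)$
preserves positivity, constants, and integrals.

Assume \eqref{hyp}. Integration of the distribution function gives
$\int(\omega_0+\lambda)_-\dd x \le 1/\lambda$. As $\omega(1) + \lambda
\ge -\Sigma(1,0)(\omega_0+\lambda)_-$, we also have
\begin{equation}\label{hyp1}
  \int_{\R^2}\bigl(\omega(x,1)+\lambda\bigr)_-\dd x \,\le\,
  \frac{1}{\lambda}~, \qquad \lambda > 0~.
\end{equation}
For $t \ge 1$ and $r > 0$ we define three nonnegative solutions of
\eqref{Veq}:
\[
  \mu \,=\, \Sigma(t,1)|\omega(1)|~, \qquad
  \sigma \,=\, \Sigma(t,1)\omega_-(1)~, \qquad
  \sigma_r \,=\, \Sigma(t,1)\min\bigl(\omega_-(1),1/r\bigr)~.
\]
By \eqref{apriori} and \eqref{hyp1}, they satisfy
\begin{gather}\label{mu1}
  \mu \,=\, \omega + 2\sigma~, \qquad |\omega| \,\le\, \mu \,\le\, C~,
  \qquad \sigma_r \,\le\, \sigma \,\le\, \mu~, \\ \label{mu2}
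  \sigma_r \,\le\, \frac1r~, \qquad
  \int_{\R^2}(\sigma - \sigma_r)\dd x \,\le\, r~.
\end{gather}
In particular,
\begin{equation}\label{sigball}
  \int_{B(x,r)} \sigma(y,t)\dd y \,\le\, (\pi+1)r~, \qquad
  x \in \R^2~, \quad r > 0~.
\end{equation}
We call $\mu(S) = \int_S \mu(y,t)\dd y$ the {\em mass} of the set $S$
at time $t$.

\subsection{A local Biot-Savart law}

Fix a smooth radial function $\varphi$ of unit integral, which is
positive in the open unit disk and vanishes outside it. We denote
$\varphi_r(x) = r^{-2}\varphi(x/r)$ and $f^r = \varphi_r * f$. Let
$\Phi(x) = (2\pi)^{-1}\log|x|$. By Newton's theorem, the function
$\Phi - \Phi^r$ vanishes for $|x| \ge r$, and
\begin{equation}\label{Kdef}
  K_r(x) \,:=\, \nabla^\perp(\Phi-\Phi^r)(x) \,=\,
  \frac{x^\perp}{2\pi|x|^2}\,\kappa\Bigl(\frac{|x|}{r}\Bigr)~,
  \qquad \kappa(s) \,=\, \int_{|y|>s}\varphi(y)\dd y~.
\end{equation}
The kernel $K_r$ is odd, and $\|K_r\|_{L^1} \le r$. Every smooth
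function $f$ satisfies
\begin{equation}\label{local}
  f \,=\, f^r + (\Phi-\Phi^r)*\Delta f~.
\end{equation}
Since $\Delta u = \nabla^\perp\omega$, we obtain
\begin{equation}\label{BS}
  u \,=\, u^r + K_r*\omega~.
\end{equation}
The speed at which structures of size $r$ can move will be measured by
\[
  W_r(x) \,=\, |u^r(x)| + \frac{\mu(B(x,r))}{r}~.
\]

\begin{lemma}\label{sym}
If $F$ is an integrable vector field with compact support, then
\begin{equation}\label{sym1}
  \Bigl|\int \omega\,u\cdot F\dd y\Bigr| \,\le\,
  \int |F||u^r|\,\mu\dd y + \frac{1}{4\pi}\iint_{|y-z|<r}
  \frac{|F(y)-F(z)|}{|y-z|}\,\mu(y)\mu(z)\dd y\dd z~.
\end{equation}
If moreover $F$ vanishes outside a set $S$ and $|F| + r|\nabla F|
\le 1$, then
\begin{equation}\label{sym2}
  \Bigl|\int \omega\,u\cdot F\dd y\Bigr| \,\le\,
  \mu(S)\,\sup_S W_r~.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We insert \eqref{BS}. As $K_r$ is odd, the
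contribution of $K_r*\omega$ equals
\[
  \frac12\iint \bigl(F(y)-F(z)\bigr)\cdot K_r(y-z)\,
  \omega(y)\omega(z)\dd y\dd z~,
\]
which gives \eqref{sym1}. Under the additional assumptions, the
quotient in \eqref{sym1} is at most $1/r$, and it vanishes unless
$y \in S$ or $z \in S$. This gives \eqref{sym2}. \QED

\subsection{Evolution of the averaged velocity}

Following an idea of Serfati \cite{Se}, we use the Biot-Savart law
only at short distances, and we recover $u^r$ from the evolution
equation.

\begin{lemma}\label{dtu}
Let $r \ge 1$ and $\rho_k = 2^kr$. For all $x \in \R^2$ and $t \ge 1$,
\begin{equation}\label{dtubd}
  |\Delta u^r(x)| + |\partial_t u^r(x)| \,\le\, C\sum_{k=0}^\infty
  \frac{\mu(B(x,2\rho_k))}{\rho_k^2}\,\Bigl(1 +
  \sup_{B(x,2\rho_k)}W_{\rho_k}\Bigr)~.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We may take $x = 0$. The quantity $\Delta u^r =
(\nabla^\perp\varphi_r)*\omega$ is bounded at the origin by
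$Cr^{-3}\mu(B(0,r))$, hence by the term $k = 0$ in \eqref{dtubd}.

If $\xi$ is a unit vector, we have $\PP(\varphi_r\xi) = \nabla^\perp
h$, where $h = \Phi*\curl(\varphi_r\xi)$. The function $h$ is smooth
and satisfies $|\nabla^n h(y)| \le C(r+|y|)^{-1-n}$ for $n \le 2$.
In particular $\nabla^2 h \in L^1(\R^2)$, and the equation for mild
solutions gives
\[
  \xi\cdot(\partial_t u^r - \Delta u^r)(0) \,=\,
  \int (u\otimes u):\nabla\nabla^\perp h\dd y~.
\]
By a dyadic partition of unity we write $h = \sum_{k\ge0}h_k$, where
$h_k$ is supported in $B(0,2\rho_k)$ and $|\nabla h_k| +
\rho_k|\nabla^2h_k| \le C\rho_k^{-2}$. The series $\sum\nabla^2h_k$
converges in $L^1(\R^2)$. Integrating by parts, we find
\[
  \int (u\otimes u):\nabla\nabla^\perp h_k\dd y \,=\,
  \int h_k\,u\cdot\nabla\omega\dd y \,=\,
  -\int \omega\,u\cdot\nabla h_k\dd y~.
\]
It remains to apply \eqref{sym2} at scale $\rho_k$ and to sum over
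$k$. \QED

\section{Estimates for the vorticity equation}\label{secVort}

The first two parts of this section are devoted to
Theorem~\ref{general}, and do not use hypothesis \eqref{hyp}. The idea
is as follows. The set where $\omega$ is much larger than $\eta$ is
sparse at the diffusive scale, so the part of the vorticity above that
level decays like a large negative power of $t$, whatever the velocity
field. This compensates for the polynomial size of the region from
which vorticity can arrive.

\subsection{A Poincar\'e inequality for functions with sparse support}

\begin{lemma}\label{Poinc}
Let $Q$ be a square of side $\ell$, and let $f \in H^1(Q)$ satisfy
$\meas\{f \neq 0\} \le \theta\ell^2$ for some $\theta \le 1/2$. Then
\[
  \int_Q f^2\dd x \,\le\, C\theta\ell^2\int_Q|\nabla f|^2\dd x~.
\]
\end{lemma}

\noindent{\bf Proof.} Since $f$ vanishes on half of $Q$, the
Sobolev-Poincar\'e inequality gives $\|f\|_{L^2(Q)} \le
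C\|\nabla f\|_{L^1(Q)}$. As $\nabla f = 0$ almost everywhere on
$\{f = 0\}$, the result follows from the Cauchy-Schwarz inequality.
\QED

\subsection{From averages to uniform bounds}

We need the rough estimate
\begin{equation}\label{gradom}
  \|\nabla\omega(t)\|_{L^\infty} \,\le\, Ct~, \qquad t \ge 2~.
\end{equation}
To prove it, let $\delta \in (0,1]$ and $X = \sup_{0<s\le\delta}
s^{1/2}\|\nabla\omega(t-\delta+s)\|_{L^\infty}$. Duhamel's formula for
\eqref{Veq} and the bounds \eqref{apriori} give $X \le C +
Ct\delta^{1/2}X$. Taking $\delta = ct^{-2}$, we obtain \eqref{gradom}.

\medskip\noindent{\bf Proof of Theorem~\ref{general}.} Fix $1 \le t_0
\le t/2$ and $x_0 \in \R^2$. Given $\theta \in (0,1/2]$, we set
\[
  \lambda \,=\, \frac1\theta\sup_{t_0\le s\le t}\eta(s) + \frac1t~,
  \qquad f \,=\, (\omega-\lambda)_+~, \qquad
  \chi(x) \,=\, \exp\Bigl(-\frac{|x-x_0|}{t^2}\Bigr)~,
\]
and $Y(s) = \int\chi(x) f(x,s)^2\dd x$. For $s \in [t_0,t]$ we have
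$|u| \le Ct$ and $|\nabla\chi| \le t^{-2}\chi$, so that
\begin{align*}
  Y'(s) \,&=\, -2\int\chi|\nabla f|^2\dd x - 2\int f\,\nabla f\cdot
  \nabla\chi\dd x + \int f^2\,u\cdot\nabla\chi\dd x \\
  \,&\le\, -\int\chi|\nabla f|^2\dd x + \frac{C}{t}\,Y(s)~.
\end{align*}
Tile the plane by squares of side $\sqrt{s}$. By \eqref{etadef} and
Chebyshev's inequality, the set where $f(\cdot,s) \neq 0$ has measure
at most $s\eta(s)/\lambda \le \theta s$ in each square. Moreover $\chi$
varies by a bounded factor on each square. Lemma~\ref{Poinc} therefore
gives
\[
  Y'(s) \,\le\, \Bigl(-\frac{c}{\theta s} + \frac{C}{t}\Bigr)Y(s)~.
\]
As $Y(t_0) \le Ct^4$, we deduce that $Y(t) \le
Ct^4(t/t_0)^{-c/\theta}$. We now choose
\[
  \theta \,=\, \min\Bigl(\frac12\,,\,\frac{c}{10}\Bigr)\,
  \frac{\log(t/t_0)}{\log t}~,
\]
and obtain $Y(t) \le Ct^{-6}$.

Let $h = f(x_0,t)$, so that $0 \le h \le C$. By \eqref{gradom}, we
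have $f(\cdot,t) \ge h/2$ on the disk $B(x_0,ch/t)$. Hence $h^4t^{-2}
\le CY(t) \le Ct^{-6}$, which means that $\omega(x_0,t) \le \lambda +
C/t$. The same argument applies to $-\omega$, and \eqref{genbd} is
proved. The last assertion of the theorem follows by taking $t_0 =
\sqrt{t}$, and from the obvious bound $\eta(t) \le
\pi\|\omega(t)\|_{L^\infty}$. \QED

\subsection{The mass of large disks}

In the rest of the paper we assume \eqref{hyp}. We first show that
the flow remains under control at scales larger than $t$.

\begin{proposition}\label{large}
There exists a universal constant $C_1 \ge 1$ such that, if $t \ge 1$
and $r \ge C_1t$, then for all $x \in \R^2$
\begin{equation}\label{largebd}
  |u^r(x)| \,\le\, C~, \qquad \mu(B(x,r)) \,\le\, Cr~, \qquad
  |\Delta u^r(x)| + |\partial_tu^r(x)| \,\le\, \frac{C}{r}~.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Fix $R \ge 1$ and let $N(t) = 1 + \sup_{r \ge R}
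\|u^r(t)\|_{L^\infty}$. This function is finite and continuous, and
$N(1) \le C$. The kernel $\varphi_r*\varphi_r$ is supported in
$B(0,2r)$, bounded by $Cr^{-2}$, and larger than $cr^{-2}$ on
$B(0,r)$. Using $\mu = \omega+2\sigma$ and \eqref{sigball}, we find
for $r \ge R$
\[
  \mu(B(x,r)) \,\le\, Cr^2\,|\curl(\varphi_r*u^r)(x)| + Cr
  \,\le\, CrN(t)~.
\]
Thus $W_r \le CN$ for all $r \ge R$, and Lemma~\ref{dtu} gives
$|\Delta u^r| + |\partial_tu^r| \le CN^2/r$. It follows that
\[
  N(t) \,\le\, C + \frac{C}{R}\int_1^t N(s)^2\dd s~,
\]
so that $N(t) \le C$ as long as $t \le cR$. This proves
\eqref{largebd}. \QED

\section{Weighted energy estimates}\label{secEner}

We denote by $e = \frac12|u|^2$ the energy density. The goal of this
section is the following result.

\begin{proposition}\label{Eprop}
For any $\epsilon \in (0,1/2)$ there exists $C_\epsilon > 0$ such
that, if $T \ge 1$, $R \ge 3$, and $R \ge C_\epsilon T(\log
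R)^\epsilon$, then every disk $B$ of radius $R$ satisfies
\begin{equation}\label{Ebound}
  \int_B e(x,T)\dd x + \int_1^T\!\!\int_B|\nabla u|^2\dd x\dd t
  \,\le\, C_\epsilon R^2~.
\end{equation}
\end{proposition}

The energy flux through a fixed circle is large whenever a
concentrated vortex is nearby. We shall therefore use a circle that
moves so as to stay away from such vortices. Its radius is a piecewise
constant function of time, and most of the work consists in bounding
the energy which is gained at the jumps.

Throughout the section we fix $T > 1$ and $R \ge C_1T$, we take $B =
B(0,R)$, and all times lie in $[1,T]$. By Proposition~\ref{large},
there is a universal constant $A \ge 1$ such that
\begin{equation}\label{Adef}
  \mu(B(0,5R)) \,\le\, AR~.
\end{equation}

\subsection{Energy density and energy flux}

Let $H = p + e$ be the Bernoulli function. The local energy balance is
\begin{equation}\label{led}
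  \partial_te + \div(Hu) \,=\, \Delta e - |\nabla u|^2~.
\end{equation}
All quantities of interest will be bounded by the potentials
\[
  V_r(x) \,=\, 1 + \int_{|y|\le5R}\frac{\mu(y)\dd y}{r+|x-y|}~,
  \qquad
  S_r(x) \,=\, \frac1R + \int_{|y|\le5R}\frac{\mu(y)\dd y}
  {(r+|x-y|)^2}~.
\]
Note that $V_{r'} \le V_r \le (r'/r)V_{r'}$ if $r \le r'$. We also
have $V_0 \le CV_1$, because $\mu \le C$.

\begin{lemma}\label{pointwise}
If $|x| \le 2R$ and $1 \le r \le R$, then at the point $x$
\[
  |u| \,\le\, CV_1~, \qquad W_r \,\le\, CV_r~, \qquad
  |\partial_tu^r| \,\le\, CV_rS_r~, \qquad
  |H - H^R(0)| \,\le\, CV_1^2~.
\]
\end{lemma}

\noindent{\bf Proof.} By \eqref{BS} we have $u = u^R + K_R*\omega$ and
$u^r = u^R + (K_R-K_r)*\omega$, and $|u^R| \le C$ by \eqref{largebd}.
Formula \eqref{Kdef} shows that $|K_R(z)-K_r(z)| \le C/(r+|z|)$, and
both kernels vanish for $|z| \ge R$. This gives the first two bounds,
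in fact for all $|x| \le 4R$.

For the third one we use \eqref{dtubd}. By \eqref{largebd}, the terms
with $\rho_k > R$ contribute at most $C/R$. If $\rho_k \le R$ and
$y \in B(x,2\rho_k)$, then $|y| \le 4R$ and
\[
  W_{\rho_k}(y) \,\le\, CV_{\rho_k}(y) \,\le\, CV_{\rho_k}(x)
  \,\le\, CV_r(x)~.
\]
Since $\sum_{\rho_k\le R}\rho_k^{-2}\mu(B(x,2\rho_k)) \le CS_r(x)$,
the third bound follows.

We turn to the Bernoulli function. Equation \eqref{NSeq} can be
written
\[
  \nabla H \,=\, \Delta u - \partial_tu - \omega u^\perp~.
\]
Convolving with $\varphi_R$ and using \eqref{largebd}, \eqref{sym2},
we get $|\nabla H^R| \le C/R$. Hence $|H^R(x) - H^R(0)| \le C$. We
also have $\Delta H = -\div(\omega u^\perp)$, so \eqref{local} gives
\[
  H(x) - H^R(x) \,=\, \int\omega(y)\,u(y)\cdot K_R(x-y)\dd y~.
\]
We apply \eqref{sym1} at scale $R$, with $F(y) = K_R(x-y)$. The first
term is at most $CV_0(x)$. For the second one we use the inequality
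\begin{equation}\label{Kdiff}
  |K_R(y)-K_R(z)| \,\le\, C\,\frac{|y-z|}{|y||z|}~.
\end{equation}
To check it, we may assume that $|y| \le |z|$ and $|y| \le R$. The
kernel $K(y) = y^\perp/|y|^2$ satisfies $|K(y)-K(z)| =
|y-z|/(|y||z|)$, and the variation of the factor $\kappa$ in
\eqref{Kdef} adds at most $C|y-z|/(R|z|)$. This proves \eqref{Kdiff}.
Only points of $B(x,2R)$ contribute to the double integral in
\eqref{sym1}, which is therefore bounded by $CV_0(x)^2$. \QED

\subsection{Light annuli}

Let $b \ge 32^3$ be a multiple of $12$, to be chosen at the end. We
assume that $R \ge b$, and we set
\[
  r_j \,=\, b^{-j}R~, \qquad m_j \,=\, A\,16^jr_j~.
\]
Let $J \ge 1$ be the integer for which $1 \le r_J < b$. To an interval
$I$ we associate the annulus $\cA(I) = \{x \in \R^2 \,|\, |x| \in I\}$.

We start from $I_0 = [R,2R]$. Given an interval $I$ of length $r_j$,
we divide its middle half into $b/6$ intervals of length $3r_{j+1}$.
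The middle thirds of these intervals are the {\em children} of $I$. A
{\em chain} is a sequence $(I_0,\dots,I_j)$, with $j \le J$, in which
each interval is a child of the preceding one. The chain is
{\em light} at time $t$ if
\[
  \mu(\cA(I_i)) \,\le\, m_i~, \qquad i = 0,\dots,j~.
\]
By \eqref{Adef}, the chain $(I_0)$ is light at all times.

\begin{lemma}\label{light}
If $(I_0,\dots,I_j)$ is light at time $t$, then at that time
\begin{equation}\label{lightbd}
  \sup_{\cA(I_j)}V_{r_j} \,\le\, C_b16^j~, \qquad
  \int_{\cA(I_j)}S_{r_j}\dd x \,\le\, C_b16^jr_j~, \qquad
  \int_{\cA(I_j)}V_{r_j}^3\dd x \,\le\, C_bRr_j~.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Fix $a \in I_j$ and let $d(y) = r_j +
\bigl||y|-a\bigr|$. Set $\cB_0 = B(0,5R)$, $\cB_i = \cA(I_i)$ for
$1 \le i \le j$, and $\cB_{j+1} = \emptyset$. On $\cB_i \setminus
\cB_{i+1}$ we have $d \ge r_{i+1}/4$. This is obvious if $i \ge j-1$,
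and otherwise it holds because $a$ lies in the middle half of
$I_{i+1}$. Consequently, for $\gamma > 0$,
\[
  P_\gamma \,:=\, \int_{|y|\le5R}\frac{\mu(y)\dd y}{d(y)^\gamma}
  \,\le\, A(4b)^\gamma\sum_{i=0}^j16^i\,r_i^{1-\gamma}~.
\]
Thus $P_1 \le C_b16^j$. As $b^{1/3} \ge 32$, we also have $P_{2/3} \le
C_bR^{1/3}$.

If $|x| = a$, then $V_{r_j}(x) \le 1+P_1$, which is the first bound.
Next, the part of the circle $\{|x| = a\}$ lying in $B(y,\rho)$ has
length at most $2\pi\rho$, and is empty if $\rho < \bigl||y|-a\bigr|$.
Hence
\[
  \int_{|x|=a}\frac{\dd\ell(x)}{(r_j+|x-y|)^s} \,\le\,
  \frac{C}{d(y)^{s-1}}~, \qquad s = 2,3~.
\]
By Fubini's theorem and Minkowski's inequality, we deduce that
\[
  \int_{|x|=a}S_{r_j}\dd\ell \,\le\, C(1+P_1)~, \qquad
  \Bigl(\int_{|x|=a}V_{r_j}^3\dd\ell\Bigr)^{1/3} \,\le\,
  C\bigl(R^{1/3}+P_{2/3}\bigr)~.
\]
Integration over $a \in I_j$ gives the other two bounds. \QED

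\medskip
The next lemma says that mass needs some time to enter a light
annulus.

\begin{lemma}\label{persist}
There exists $c_b > 0$ with the following property. Assume that
$j < J$, that $(I_0,\dots,I_j)$ is light at all times $t \in
[\alpha,\beta]$, and that
\begin{equation}\label{steplength}
  \beta - \alpha \,\le\, c_b\,16^{-j}r_j~.
\end{equation}
Then there are at least $b/12$ children $I'$ of $I_j$ for which
$(I_0,\dots,I_j,I')$ is light at all times $t \in [\alpha,\beta]$.
\end{lemma}

\noindent{\bf Proof.} Let $r = r_{j+1} \ge 1$. For a child $I'$, let
$S$ be the annulus associated with the interval of length $3r$ of
which $I'$ is the middle third. These $b/6$ annuli have disjoint
interiors and lie in $\cA(I_j)$. So at least half of them have mass at
most $12m_j/b$ at time $\alpha$. We fix one of those, and we note that
its $r$-neighborhood is still contained in $\cA(I_j)$.

Let $\zeta$ be a smooth function with values in $[0,1]$, supported in
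$S$, equal to $1$ on $\cA(I')$, and such that $r|\nabla\zeta| +
r^2|\nabla^2\zeta| \le C$. We define
\[
  Q(t) \,=\, \int\zeta\,(\omega+2\sigma_r)\dd x \,=\,
  \int\zeta\mu\dd x - 2\int\zeta\,(\sigma-\sigma_r)\dd x~.
\]
In view of \eqref{mu1} and \eqref{mu2},
\begin{equation}\label{Qcomp}
  Q(\alpha) \,\le\, \frac{12m_j}{b}~, \qquad
  \mu(\cA(I')) \,\le\, Q(t) + 2r \,\le\, Q(t) + \frac{2m_j}{b}~.
\end{equation}
Since $\omega$ and $\sigma_r$ solve \eqref{Veq}, we have
\[
  Q'(t) \,=\, \int\omega\,u\cdot\nabla\zeta\dd x +
  2\int\sigma_r\,u\cdot\nabla\zeta\dd x +
  \int(\omega+2\sigma_r)\Delta\zeta\dd x~.
\]
By Lemmas~\ref{pointwise} and \ref{light}, $W_r \le CbV_{r_j} \le
C_b16^j$ on $S$. So \eqref{sym2} bounds the first term by
$C_b16^jm_j/r$. The last term is at most $Cm_j/r^2$. For the middle
one we use \eqref{BS}, together with $\sigma_r \le \min(\mu,1/r)$ and
$\|K_r\|_{L^1} \le r$:
\[
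  \int_S\sigma_r|u|\dd x \,\le\, \mu(S)\sup_S|u^r| +
  \frac1r\int_S|K_r|*\mu\dd x \,\le\, C_b16^jm_j + m_j~.
\]
Altogether $|Q'| \le C_b16^jm_j/r_j$. If $c_b$ is small enough,
\eqref{steplength} then implies $Q(t) \le Q(\alpha) + 2m_j/b$ on
$[\alpha,\beta]$. By \eqref{Qcomp}, we conclude that $\mu(\cA(I')) \le
16m_j/b = m_{j+1}$. \QED

\subsection{The moving barrier}

Let $q = 16b$, and let $n \ge 0$ be an integer such that
\begin{equation}\label{ncond}
  T \,\le\, c_b\,q^{-n}R~.
\end{equation}
For $0 \le j < J$ we divide $[1,T]$ into
\[
  N_j \,=\, q^{(j-n)_+}
\]
intervals of equal length, called the {\em periods of order $j$}.
These partitions are nested, and $N_0 = 1$. By \eqref{ncond}, the
periods of order $j$ satisfy \eqref{steplength}.

\begin{lemma}\label{barrier}
Let $f \ge 0$ be integrable on $\cA(I_0)\times[1,T]$. There exists a
time-dependent chain $(I_0,I_1(t),\dots,I_J(t))$ with the following
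properties.
\\[1mm]
{\bf 1.} For $0 \le j < J$, the chain $(I_0,\dots,I_{j+1})$ is constant
in the interior of each period of order $j$. This constant chain is
light at all times of that period, endpoints included.
\\[1mm]
{\bf 2.} For $0 \le j \le J$, the annulus $\cA_j(t) = \cA(I_j(t))$
satisfies
\begin{equation}\label{select}
  \int_1^T\!\!\int_{\cA_j(t)}f\dd x\dd t \,\le\,
  \Bigl(\frac{12}{b}\Bigr)^j\int_1^T\!\!\int_{\cA(I_0)}f\dd x\dd t~.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Assume that $I_0,\dots,I_j$ have been
constructed, and let $\Pi$ be a period of order $j$. The chain
$(I_0,\dots,I_j)$ is constant and light on $\Pi$, so
Lemma~\ref{persist} provides at least $b/12$ children of $I_j$ which
extend it to a light chain on $\Pi$. These children are disjoint.
Hence one of them, which we call $I_{j+1}$, satisfies
\[
  \int_\Pi\int_{\cA(I_{j+1})}f\dd x\dd t \,\le\,
  \frac{12}{b}\int_\Pi\int_{\cA(I_j)}f\dd x\dd t~.
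\]
Summing over $\Pi$, we obtain \eqref{select} by induction. \QED

\medskip
The function $f$ is chosen so that the barrier also avoids the energy
at the times when it may jump. Let $e_j = \frac12|u^{r_j}|^2$. For
$1 \le j < J$, and for $t$ inside a period $[\alpha,\beta]$ of order
$j$, we set
\[
  f_j(x,t) \,=\, |e-e_j|(x,\alpha) + |e-e_j|(x,\beta)~.
\]
We apply Lemma~\ref{barrier} with $f = \sum_{1\le j<J}2^{-j}f_j$. The
cost of the jumps of order $j$ will be measured by
\begin{equation}\label{Zdef}
  Z_j \,=\, \sum_{[\alpha,\beta]}\,\int_{\cA_j}
  \Bigl(|e-e_j|(x,\alpha) + |e-e_j|(x,\beta)\Bigr)\dd x~.
\end{equation}
Here the sum runs over the periods of order $j$, and $\cA_j$ is the
value of $\cA_j(t)$ inside the period. Finally, we introduce the
finite quantity
\[
  \EE \,=\, \sup_{1\le t\le T}\,\sup_{x\in\R^2}\,
  \int_{B(x,R)}e(y,t)\dd y~.
\]

\begin{lemma}\label{jumps}
There is a universal constant $C_2$ such that, for $1 \le j < J$,
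\begin{equation}\label{Zbd}
  Z_j \,\le\, C_2\,N_j\Bigl(\frac{24}{b}\Bigr)^j\EE~, \qquad
  Z_j \,\le\, C_b\Bigl(\frac{16^3}{b}\Bigr)^jR^2\log R~.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By Jensen's inequality $e_j \le
\varphi_{r_j}*e$. So the integral of $f(\cdot,t)$ over $\cA(I_0)$ is
at most $C\EE$, with $C$ independent of $b$. Since $f_j \le 2^jf$ and
\[
  Z_j \,=\, \frac{N_j}{T-1}\int_1^T\!\!\int_{\cA_j(t)}f_j\dd x\dd t~,
\]
the first bound follows from \eqref{select}.

For the second bound, consider an endpoint of a period of order $j$.
We have $|e-e_j| \le |u^{r_j}||v| + \frac12|v|^2$, where $v =
K_{r_j}*\omega$. On $\cA_j$, the function $v$ depends only on the
restriction $\tilde\omega$ of $\omega$ to $\cA_{j-1}$. As the chain is
light, $\|\tilde\omega\|_{L^1} \le m_{j-1}$ and
$\|\tilde\omega\|_{L^2}^2 \le Cm_{j-1}$. The part of $K_{r_j}$ inside
the unit disk has $L^1$ norm at most $1$, and the remaining part has
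$L^2$ norm at most $(\log R)^{1/2}$. Since $m_{j-1} \ge 1$, Young's
inequality gives
\[
  \int_{\cA_j}|v|\dd x \,\le\, r_jm_{j-1}~, \qquad
  \int_{\cA_j}|v|^2\dd x \,\le\, Cm_{j-1}^2\log R~.
\]
Moreover $|u^{r_j}| \le C_b16^j$ on $\cA_j$, by Lemmas~\ref{pointwise}
and \ref{light}. Each term of \eqref{Zdef} is therefore at most
$C_b(16/b)^{2j}R^2\log R$, and there are $N_j \le (16b)^j$ terms. \QED

\subsection{Localized energy estimate}

Fix a smooth function $\chi : \R \to [0,1]$ which equals $1$ on
$(-\infty,0]$ and $0$ on $[1,\infty)$, and let
\[
  \chi_j(x,t) \,=\, \chi\Bigl(\frac{|x|-\min I_j(t)}{r_j}\Bigr)~,
  \qquad 1 \le j \le J~.
\]
These functions equal $1$ on $B(0,R)$ and vanish outside $B(0,2R)$.
Both $\nabla\chi_j$ and $\chi_{j+1}-\chi_j$ vanish outside $\cA_j(t)$,
and $\chi_1$ does not depend on time.

The quantity $\int\chi_Je\dd x$ is not suitable for our purpose,
because the many small jumps of the barrier would each be charged with
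the energy of the large-scale flow. We correct it using the averaged
energies $e_j$, which are familiar from the study of Onsager's
conjecture \cite{CET}. Define
\begin{equation}\label{Fdef1}
  \FF(t) \,=\, \int\chi_J\,e\dd x - \sum_{j=1}^{J-1}
  \int(\chi_{j+1}-\chi_j)\,e_j\dd x~.
\end{equation}
Equivalently,
\begin{equation}\label{Fdef2}
  \FF(t) \,=\, \int\chi_1\,e\dd x + \sum_{j=1}^{J-1}G_j(t)~, \qquad
  G_j(t) \,=\, \int(\chi_{j+1}-\chi_j)(e-e_j)\dd x~.
\end{equation}
The first expression is used between the jumps, and the second one at
the jumps.

\medskip\noindent{\bf Proof of Proposition~\ref{Eprop}.} For $T = 1$
the result follows from \eqref{apriori}, so let $T > 1$. Inside a
period of order $J-1$ all cut-off functions are constant in time.
Differentiating \eqref{Fdef1}, and using \eqref{led} and $\div u = 0$,
we obtain
\begin{align*}
  \FF'(t) + \int_B|\nabla u|^2\dd x \,\le\,
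  &\int\Bigl(\bigl(H-H^R(0)\bigr)u\cdot\nabla\chi_J +
  e\,\Delta\chi_J\Bigr)\dd x \\
  &+ \sum_{j=1}^{J-1}\int_{\cA_j}|u^{r_j}|\,
  |\partial_tu^{r_j}|\dd x~.
\end{align*}
We estimate the right-hand side by Lemmas~\ref{pointwise} and
\ref{light}. Since $1 \le r_J < b$, the first integral is at most
\[
  C\int_{\cA_J}V_1^3\dd x \,\le\, C_b\int_{\cA_J}V_{r_J}^3\dd x
  \,\le\, C_bR~.
\]
The $j$-th term of the sum is at most
\[
  C\int_{\cA_j}V_{r_j}^2S_{r_j}\dd x \,\le\, C_b16^{3j}r_j \,=\,
  C_b\Bigl(\frac{16^3}{b}\Bigr)^jR~.
\]
Therefore $\FF' + \int_B|\nabla u|^2\dd x \le C_bR$, except at
finitely many times.

We integrate this inequality over $[1,T]$, computing $\FF'$ from
\eqref{Fdef2}. The function $G_j$ is smooth inside each period of
order $j$, so the integral of $G_j'$ over $[1,T]$ is bounded in
absolute value by $Z_j$. Since $T \le R$ and $\int\chi_1e(x,1)\dd x
\le CR^2$, we arrive at
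\begin{equation}\label{Ekey}
  \int_Be(x,T)\dd x + \int_1^T\!\!\int_B|\nabla u|^2\dd x\dd t
  \,\le\, C_bR^2 + \sum_{j=1}^{J-1}Z_j~.
\end{equation}

It remains to choose the parameters. We fix $b$, depending only on
$\epsilon$, so large that
\[
  b \,\ge\, 100\,C_2~, \qquad
  \Bigl(\frac{b}{16^3}\Bigr)^\epsilon \,\ge\, 384~.
\]
Let $k \ge 0$ be the smallest integer such that $(b/16^3)^k \ge
\log R$. Then $384^k \le 384(\log R)^\epsilon$. Let $n$ be the
smallest integer such that $q^n \ge 384^kb$. Then $q^n \le
C_b(\log R)^\epsilon$. So the conditions \eqref{ncond}, $R \ge C_1T$,
and $R \ge b$ all follow from the hypothesis $R \ge C_\epsilon
T(\log R)^\epsilon$, provided $C_\epsilon$ is large enough.

For $j > k$ we use the second bound in \eqref{Zbd}, which gives
$\sum_{j>k}Z_j \le C_bR^2$. For $j \le k$ we use the first one. As
$24q/b = 384$, we have
\[
  \sum_{j=1}^kq^{(j-n)_+}\Bigl(\frac{24}{b}\Bigr)^j \,\le\,
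  \sum_{j=1}^\infty\Bigl(\frac{24}{b}\Bigr)^j +
  q^{-n}\sum_{j=1}^k384^j \,\le\, \frac{48}{b}+\frac{2}{b}~,
\]
so that $\sum_{j\le k}Z_j \le \EE/2$. The right-hand side of
\eqref{Ekey} is thus at most $C_bR^2 + \EE/2$.

The same argument applies to any disk of radius $R$, and with $T$
replaced by any time in $[1,T]$. Taking the supremum, we find $\EE \le
C_bR^2+\EE/2$. Since $\EE$ is finite, $\EE \le 2C_bR^2$, and
\eqref{Ebound} follows from \eqref{Ekey}. \QED

\section{Uniform estimates for the velocity and the
vorticity}\label{secUnif}

We now prove Theorem~\ref{main}. Fix $\epsilon \in (0,1/2)$, and let
\[
  R(t) \,=\, M\,t\,L(t)^\epsilon~, \qquad t \ge 1~,
\]
where $M \ge \max(3,C_1)$. We have $\log R(t) \le (2+\log M)L(t)$, and
the function $R \mapsto R(\log R)^{-\epsilon}$ is increasing on
$[3,\infty)$. So if $M$ is large enough, depending only on $\epsilon$,
Proposition~\ref{Eprop} applies with $T = t$ to all $R \ge R(t)$. This
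is assertion \eqref{main1}.

\subsection{Uniform decay of the vorticity}

The energy bound limits the concentration of the vorticity, as in
\cite{De,Maj}.

\begin{lemma}\label{nonconc}
For all $t \ge 1$ and all $x \in \R^2$,
\begin{equation}\label{nonconcbd}
  \mu\bigl(B(x,t^{3/4})\bigr) \,\le\,
  C_\epsilon\,t\,L(t)^{\epsilon-1/2}~.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\Gamma$ be the left-hand side. For
$\rho \ge t^{3/4}$, Stokes' formula and \eqref{sigball} give
\[
  \Gamma \,\le\, \int_{B(x,\rho)}(\omega+2\sigma)\dd y \,\le\,
  \Bigl(2\pi\rho\int_{\partial B(x,\rho)}|u|^2\dd\ell\Bigr)^{1/2}
  + C\rho~.
\]
We square this inequality, divide by $\rho$, and integrate from
$t^{3/4}$ to $R(t)$. By Proposition~\ref{Eprop},
\[
  \Gamma^2\log\frac{R(t)}{t^{3/4}} \,\le\,
  C\int_{B(x,R(t))}|u|^2\dd y + CR(t)^2 \,\le\, C_\epsilon R(t)^2~.
\]
The logarithm is at least $\log(3t^{1/4}) \ge L(t)/4$, and
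\eqref{nonconcbd} follows. \QED

\medskip
Since $|\omega| \le \mu$, Lemma~\ref{nonconc} shows that $\eta(s) \le
C_\epsilon L(s)^{\epsilon-1/2}$ for all $s \ge 1$. For $t \ge 4$ we
apply Theorem~\ref{general} with $t_0 = \sqrt{t}$. As $L(\sqrt{t}) \ge
L(t)/2$, we obtain
\begin{equation}\label{omdecay}
  \|\omega(t)\|_{L^\infty} \,\le\, C_\epsilon\,L(t)^{\epsilon-1/2}~.
\end{equation}
For $1 \le t \le 4$ the same bound follows from \eqref{apriori}. This
is assertion \eqref{main2}.

\subsection{Bound on the velocity field}

By \eqref{BS} and \eqref{largebd}, with $r = R(t)$,
\[
  |u(x,t)| \,\le\, C + \frac{1}{2\pi}\int_{B(x,R(t))}
  \frac{|\omega(y,t)|}{|x-y|}\dd y~.
\]
We split the integral at the radii $t^{1/2}$ and $t^{3/4}$, and
estimate the three parts using \eqref{omdecay}, \eqref{nonconcbd}, and
\eqref{largebd}, respectively. This gives
\[
  |u(x,t)| \,\le\, C + t^{1/2}\|\omega(t)\|_{L^\infty} +
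  \frac{\mu(B(x,t^{3/4}))}{t^{1/2}} + \frac{CR(t)}{t^{3/4}}
  \,\le\, C_\epsilon\,t^{1/2}L(t)^{\epsilon-1/2}~,
\]
which is \eqref{main3}. Returning to the original units, we obtain
Theorem~\ref{main}. \QED

\section{Conclusion and perspectives}\label{secConc}

Theorem~\ref{general} identifies the only possible obstruction to the
uniform decay of the vorticity. If $\|\omega(t)\|_{L^\infty}$ does not
tend to zero, then at arbitrarily large times $t$ there is a disk of
radius $\sqrt{t}$ on which the integral of $|\omega|$ is of order $t$.
Theorem~\ref{main} excludes this when the negative vorticity is weak,
because the energy of such a vortex cannot be collected in time.

For general bounded data the problem remains open, and the following
heuristic argument suggests that hypothesis \eqref{hyp} is not just a
technical convenience. A pair of vortices of size $r$, with
vorticities $+1$ and $-1$, has energy of order $r^4$, travels at a
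speed of order $r$, and resists diffusion for a time of order $r^2$.
For $r = t$, such a pair covers a distance $t^2$ in time $t$, and
carries as much energy as a disk of radius $t^2$ contains initially.
These are exactly the scales in Zelik's estimate. Under \eqref{hyp},
inequality \eqref{sigball} prevents such pairs from forming. We do not
know whether they can emerge from bounded data in general.

Two questions remain within the class \eqref{hyp}. The first is
whether the factor $L(t)^\epsilon$ can be removed from the radius in
\eqref{main1}. In our proof it comes from the scales between $R$ and
$R/\log R$, roughly, where a vortex of small mass may still hold a
sizeable part of the energy. The second is whether the vorticity
decays at an algebraic rate, as it does for the periodic flows of
\cite{GS}. By Theorem~\ref{general}, this is equivalent to an
algebraic decay of the averages $\eta(t)$.

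\end{document}
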